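\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ez}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE A short proof of phase transition in low-dimensional\\[4pt]
long-range random field Ising models}
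\vskip.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ding, Huang and Maia proved that the random field Ising model with interaction
$|x-y|^{-\alpha}$ is ordered at low temperature and weak disorder when $d=1$,
$1<\alpha<3/2$ and when $d=2$, $2<\alpha\le 3$. We give one short,
self-contained Peierls argument for all these cases. Our contours are the pieces
of a decomposition of the minus spins that minimizes a travelling-salesman cost,
and the field is controlled by sampling a contour on dyadic sublattices. The
critical exponent $\alpha=3$ requires only one more elementary lemma, which
counts the boundary components of a planar set.
\end{abstract}

\section{Introduction}

The long-range random field Ising model describes spins
$\sigma\in\{-1,+1\}^{\Z^d}$ that interact ferromagnetically at all distances and
are subject to quenched disorder. Write $|x|$ for the $\ell^1$ norm and fix
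$\alpha>d$. The standard interaction is $J_{xy}=|x-y|^{-\alpha}$. Our estimates
use only that $J$ is symmetric and that, for a fixed $\kappa\ge1$,
\begin{equation}\label{eq:J}
 |x-y|^{-\alpha}\le J_{xy}\le \kappa|x-y|^{-\alpha}\qquad (x\ne y),
\end{equation}
so one may equally define $J$ with the Euclidean norm. Let $(h_x)_{x\in\Z^d}$ be
independent standard Gaussian variables, with law $\PP$. For a box
$\Lambda=[-n,n]^d\cap\Z^d$, let $\Omega^+_\Lambda$ be the set of configurations
equal to $+1$ outside $\Lambda$. At inverse temperature $\beta$ and disorder
strength $\eps$, the Hamiltonian and the Gibbs measure on $\Omega_\Lambda^+$ are
\begin{equation}\label{eq:H}
 H^+_{\Lambda;\eps h}(\sigma)\coloneqq
 -\sum_{\{x,y\}\not\subset\Lambda^c}J_{xy}\sigma_x\sigma_y
 -\eps\sum_{x\in\Lambda}h_x\sigma_x,
 \qquad
 \mu^+_{\Lambda;\beta,\eps h}(\sigma)\coloneqq
 \frac{e^{-\beta H^+_{\Lambda;\eps h}(\sigma)}}{Z^+_{\Lambda;\beta,\eps}(h)}.
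\end{equation}
The first sum runs over unordered pairs of distinct sites, and
$Z^+_{\Lambda;\beta,\eps}(h)$ is the partition function. By monotonicity these
measures converge, as $n\to\infty$, to a measure $\mu^+_{\beta,\eps h}$ (see
\cite[Theorem 7.2.2]{Bovier}). The minus boundary condition gives
$\mu^-_{\beta,\eps h}$ in the same way, and the model has a \emph{phase
transition} if the two limits differ almost surely.

Imry and Ma \cite{IM} predicted when a phase transition survives a weak random
field, by comparing the energy of a droplet with the square root of its volume.
For nearest-neighbor interactions their prediction was confirmed by Bricmont and
Kupiainen \cite{BK}, who proved order for $d\ge3$, and by Aizenman and Wehr
\cite{AW}, who proved uniqueness for $d\le2$. Ding and Zhuang \cite{DZ} later
found a Peierls argument for $d\geq 3$. It flips the field together with the
spins, and it relies on the coarse-graining of Chalker \cite{Chalker} and of
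Fisher, Fr\"ohlich and Spencer \cite{FFS}.

Long-range interactions allow order in lower dimensions. With no field, the chain
orders for $1<\alpha<2$ by the work of Dyson \cite{Dyson}, and for $\alpha=2$ by
that of Fr\"ohlich and Spencer \cite{FS}. With a random field, order is excluded
by \cite{AW} for $d=1$, $\alpha\ge3/2$ and for $d=2$, $\alpha>3$. Cassandro,
Orlandi and Picco \cite{COP} proved order for $d=1$ and
$3-\log_23<\alpha<3/2$, provided that the nearest-neighbor coupling is large.
Affonso, Bissacot and Maia \cite{ABM} proved it for $d\ge3$ and every $\alpha>d$.
The remaining cases were settled by Ding, Huang and Maia
\cite[Theorems 1.1 and 1.2]{DHM}. We give a new proof of both of their theorems,
in the following form.

\begin{theorem}\label{thm:main}
Suppose that $d=1$ and $1<\alpha<3/2$, or that $d=2$ and $2<\alpha\le3$. There
are $\beta_0,\eps_0,c>0$, depending only on $\alpha$ and $\kappa$, such that
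\[
 \PP\Big(\mu^+_{\beta,\eps h}(\sigma_0=-1)>e^{-\beta/4}\Big)\le e^{-c/\eps^2}
 \qquad\text{for all $\beta\ge\beta_0$ and $0<\eps\le\eps_0$.}
\]
In particular, given $\eta>0$, for all large enough $\beta$ and all small enough
$\eps$ we have $\mu^+_{\beta,\eps h}(\sigma_0=-1)<\eta$ with probability at least
$1-\eta$.
\end{theorem}

The two dimensions are treated separately in \cite{DHM}. For $d=1$, the set to be
flipped is produced by an iterative balancing procedure, and several inductions
over scales are needed to follow this procedure and to bound the energy of its
output. For $d=2$, the contours and their energy and entropy estimates are taken
from \cite{ABM}. The case $\alpha=3$ then needs a logarithmic isoperimetric
inequality and a second, finer union bound. The proof below uses none of these
results. Apart from standard facts about lattices and the existence of the limit
above, its only outside input is the Gaussian concentration inequality.

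We do borrow several ideas. The joint flip of spins and field, and
Lemma~\ref{lem:conc}, are due to \cite{DZ}. Approximating a contour at successive
scales goes back to \cite{Chalker,FFS}. Disconnected contours, separated by a
power of their size, were introduced in \cite{FS} and developed in
\cite{ABCW,ABEH,ABM}; our proof of Proposition~\ref{prop:gain} follows these works
in treating larger and smaller contours separately. From \cite{DHM} we take the
idea of paying for the boundary at each scale with the bonds of that length. The
ingredients that are new, to our knowledge, are the variational definition of the
contours and the count of boundary components in Lemmas~\ref{lem:sampling}
and~\ref{lem:components}.

\subsection{Proof strategy for $\alpha<3d/2$}

Given a configuration with $\sigma_0=-1$, we look for a set $A\ni0$ to flip. Let
$J(A)$ be the total interaction between $A$ and its complement. The boundary of
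$A$ should be far from the other interfaces, so that the flip gains an energy of
order $J(A)$. It should also not be too spread out, so that there are few choices
for $A$.

We obtain both properties from one minimization. We write the set of minus spins
as a symmetric difference of finite sets, and charge each set for a tour of its
boundary and for the square root of its volume. In the cheapest decomposition
nothing is saved by merging two pieces, and this forces the pieces apart. Nothing
is saved by breaking a piece into dyadic cubes either, and this shows that each
piece has a tour of length at most a constant times its energy.

To control the field, we sample $A$ on a lattice of mesh $2^\ell$. Suppose that
the boundary of the sampled set has $m_\ell$ edges, forming $n_\ell$ components.
Thanks to the tour, it can be described with roughly $m_\ell+(\ell+1)n_\ell$ bits:
a bounded number for each edge, and about $\ell+1$ to locate each component. Each
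bit allows the field to gain about $\eps2^{d\ell/2}$. So everything reduces to the
deterministic inequality
\begin{equation}\label{eq:key}
 \sum_{\ell\ge0}2^{d\ell/2}\big(m_\ell+(\ell+1)n_\ell\big)\le CJ(A).
\end{equation}
An averaging argument gives $\sum_\ell2^{(2d-\alpha)\ell}m_\ell\le CJ(A)$, and
this implies \eqref{eq:key} when $\alpha<3d/2$.

\subsection{Proof strategy for $\alpha=3$}

When $d=2$ and $\alpha=3$, the same averaging gives
$\sum_\ell2^\ell m_\ell\le CJ(A)$, and only the factor $\ell+1$ in
\eqref{eq:key} is a problem. A boundary component disappears once the mesh
exceeds its length, and its perimeter is then lost. We can therefore bound
$2^\ell n_\ell$ by the \emph{decrease} of the average perimeter over the next
scales. A summation by parts then removes the factor $\ell+1$.

The paper is organized as follows. We construct the Peierls map in
Section~\ref{sec:construction} and show that its pieces are separated in
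Section~\ref{sec:analysis}. In Section~\ref{sec:proof} we deduce
Theorem~\ref{thm:main} from energy and entropy estimates, which are proved in
Sections~\ref{sec:energy} and~\ref{sec:entropy}. Section~\ref{sec:critical}
completes the proof of \eqref{eq:key} for $\alpha=3$.

\section{Phase Transition in 1d and 2d}

Throughout, $d$ and $\alpha$ are as in Theorem~\ref{thm:main} and the box
$\Lambda$ is fixed. We set
\[
 a\coloneqq\max\Big\{3,\frac1{\alpha-d}\Big\},\qquad
 \theta\coloneqq\frac1{2a},\qquad K\coloneqq4(4R)^\theta,
\]
where $R=R(\alpha,\kappa)\ge1$ will be chosen in the proof of
Proposition~\ref{prop:gain}. The letters $C,c,c'$ denote positive constants that
may change from line to line, while $b_1,b_2,b_3$ keep their values. All of them
depend only on $\alpha$ and $\kappa$.

We say that a finite set $A\subset\Z^d$ \emph{cuts} the pair $\{x,y\}$ if it
contains exactly one of $x$ and $y$. Thus a symmetric difference of sets cuts a
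pair exactly when an odd number of these sets do. Let
\[
 J(A)\coloneqq\sum_{x\in A,\ y\notin A}J_{xy}
\]
be the total weight of the pairs cut by $A$, and note that $J(A)\ge1$ if
$A\neq\emptyset$. Let $\partial A$ be the set of endpoints of the nearest-neighbor
pairs cut by $A$. Then
\begin{equation}\label{eq:dist}
 \dist(x,\partial A)\le|x-y|\ \text{ if $A$ cuts $\{x,y\}$},\qquad
 \dist(x,\partial A)\le|A|\ \text{ if $x\in A$}.
\end{equation}
For the first bound, follow a shortest path from $x$ to $y$. The second follows
from the first, since one of the sites $x+e_1,\dots,x+|A|e_1$ lies outside $A$.

\subsection{The construction of the Peierls map}\label{sec:construction}

Since $\theta<1$, the function $|x-y|^\theta$ is a metric on $\Z^d$. We use it to
measure how spread out a boundary is.

\begin{definition}
A \emph{tour} of a finite nonempty set $A$ is a sequence of sites
$x_0,x_1,\dots,x_k=x_0$ that visits every site of $\partial A$. Its \emph{length}
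is $\sum_{i=1}^k|x_i-x_{i-1}|^\theta$. Let $T(A)$ be the least length of a tour of
$A$. The \emph{cost} of $A$ is
\[
 F(A)\coloneqq T(A)+K|A|^{1/2},\qquad F(\emptyset)\coloneqq0.
\]
A \emph{decomposition} of a finite set $M$ is a list $D_1,\dots,D_p$ of finite
nonempty subsets of $\Z^d$ such that $M=D_1\sd\cdots\sd D_p$. It is
\emph{optimal} if it minimizes $\sum_iF(D_i)$ among all decompositions of $M$.
\end{definition}

The pieces $D_i$ may overlap, and they need not be contained in $M$. An optimal
decomposition exists. Indeed, a decomposition of total cost at most $F(M)$ has a
bounded number of pieces, each of bounded diameter. Since $F$ is translation
invariant, the total cost of such decompositions takes finitely many values.

\begin{definition}\label{def:map}
For each $\sigma\in\Omega_\Lambda^+$ with $\sigma_0=-1$, fix an optimal
decomposition of $M_\sigma\coloneqq\{x:\sigma_x=-1\}$. At least one of its pieces
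contains the origin. We choose such a piece and call it $A_\sigma$. The
\emph{Peierls map} is $\sigma\mapsto\tau_{A_\sigma}\sigma$, where $\tau_A$ changes
the sign of the coordinates in $A$.
\end{definition}

\subsection{The analysis of the Peierls map}\label{sec:analysis}

\begin{lemma}\label{lem:sep}
If $D_1,\dots,D_p$ is an optimal decomposition, then
\begin{equation}\label{eq:sep}
 \dist(\partial D_i,\partial D_j)\ge4R\min\{|D_i|,|D_j|\}^a
 \qquad\text{for all } i\ne j.
\end{equation}
Moreover, the set $A_\sigma$ of Definition~\ref{def:map} is contained in
$\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $|D_j|\le|D_i|$, and let $\rho=\dist(\partial D_i,\partial D_j)$.
Join shortest tours of $D_i$ and $D_j$ by going back and forth between a closest
pair of boundary sites. Since
$\partial(D_i\sd D_j)\subset\partial D_i\cup\partial D_j$, the result is a tour of
$D_i\sd D_j$, of length $T(D_i)+T(D_j)+2\rho^\theta$. We also have
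\[
 |D_i\sd D_j|^{1/2}\le(|D_i|+|D_j|)^{1/2}\le|D_i|^{1/2}+\tfrac12|D_j|^{1/2}.
\]
Replacing the two pieces by $D_i\sd D_j$ (or deleting both, if they are equal)
cannot lower the total cost. Hence
\[
 0\le F(D_i\sd D_j)-F(D_i)-F(D_j)\le2\rho^\theta-\tfrac K2|D_j|^{1/2},
\]
which gives \eqref{eq:sep} by our choice of $K$ and $\theta$.

In particular, the pieces have disjoint boundaries. A nearest-neighbor pair cut by
$A_\sigma$ is therefore cut by no other piece, so it is cut by $M_\sigma$ and has
an endpoint in $\Lambda$. Every site outside $\Lambda$ lies on an infinite
nearest-neighbor path that avoids $\Lambda$. The finite set $A_\sigma$ cuts no
step of this path, so it contains none of its sites.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now state four estimates and deduce the theorem from them. The first two are
proved in Section~\ref{sec:energy}, and the other two in
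Section~\ref{sec:entropy}.

\begin{proposition}\label{prop:gain}
If $R$ is large enough, then for every $\sigma\in\Omega^+_\Lambda$ with
$\sigma_0=-1$,
\[
 J(M_\sigma)-J(M_\sigma\sd A_\sigma)\ge\tfrac12J(A_\sigma).
\]
\end{proposition}

\begin{proposition}\label{prop:cost}
There is a constant $b_1$ such that every piece $A$ of an optimal decomposition
satisfies $F(A)\le b_1J(A)$.
\end{proposition}

Thus $A_\sigma$ always belongs to the family of \emph{contours}
\[
 \cA\coloneqq\{A\subset\Z^d\text{ finite}:\ 0\in A,\ F(A)\le b_1J(A)\}.
\]

\begin{proposition}\label{prop:entropy}
There is a constant $b_2$ such that $|\{A\in\cA:J(A)\le N\}|\le e^{b_2N}$ for all
$N\ge1$.
\end{proposition}

Following \cite{DZ}, we measure the effect of flipping the field on a finite set
$A$ by
\[
 \Delta_A(h)\coloneqq\frac1\beta
 \log\frac{Z^+_{\Lambda;\beta,\eps}(\tau_Ah)}{Z^+_{\Lambda;\beta,\eps}(h)},
\]
and we define the good event
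$\cE\coloneqq\{\Delta_A(h)\le\frac12J(A)\text{ for all }A\in\cA\}$.

\begin{proposition}\label{prop:field}
There are constants $c,\eps_0>0$ such that $\PP(\cE^c)\le e^{-c/\eps^2}$ for all
$\beta>0$ and $0<\eps\le\eps_0$.
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Up to an additive constant that depends on neither $\sigma$ nor $h$, the
Hamiltonian \eqref{eq:H} equals $2J(M_\sigma)-\eps\sum_{x\in\Lambda}h_x\sigma_x$.
Suppose that $\sigma_0=-1$ and $A_\sigma=A$. By Lemma~\ref{lem:sep} we have
$\tau_A\sigma\in\Omega_\Lambda^+$, and its set of minus spins is $M_\sigma\sd A$.
The field term does not change when both $\sigma$ and $h$ are flipped on $A$, so
Proposition~\ref{prop:gain} gives
\[
 H^+_{\Lambda;\eps h}(\sigma)\ge H^+_{\Lambda;\eps\tau_Ah}(\tau_A\sigma)+J(A).
\]
For fixed $A$ the map $\tau_A$ is injective. Summing over these $\sigma$, we get
\[
 \mu^+_{\Lambda;\beta,\eps h}(\sigma_0=-1,\ A_\sigma=A)
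 \le e^{-\beta J(A)}\,
 \frac{Z^+_{\Lambda;\beta,\eps}(\tau_Ah)}{Z^+_{\Lambda;\beta,\eps}(h)}
 =e^{-\beta J(A)+\beta\Delta_A(h)}.
\]
On $\cE$, Propositions~\ref{prop:cost} and~\ref{prop:entropy} now yield
\[
 \mu^+_{\Lambda;\beta,\eps h}(\sigma_0=-1)\le\sum_{A\in\cA}e^{-\beta J(A)/2}
 \le\sum_{N\ge1}e^{b_2(N+1)-\beta N/2}\le e^{-\beta/4},
\]
provided that $\beta\ge\beta_0$ for a constant $\beta_0$ depending only on $b_2$.
By Proposition~\ref{prop:field}, the event
$\{\mu^+_{\Lambda;\beta,\eps h}(\sigma_0=-1)>e^{-\beta/4}\}$ thus has probability
at most $e^{-c/\eps^2}$, for every box $\Lambda$. If
$\mu^+_{\beta,\eps h}(\sigma_0=-1)>e^{-\beta/4}$, then this event occurs for all
large boxes. The theorem follows from Fatou's lemma.
\end{proof}

\subsection{Energy bounds}\label{sec:energy}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:gain}}]
In this proof the constants $C$ do not depend on $R$. Write $A=A_\sigma$ and
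$M=M_\sigma$. Call a pair \emph{shared} if it is cut by $A$ and by some other piece
of the decomposition, and let $W$ be the total weight of the shared pairs. A pair
that is not cut by $A$ contributes equally to $J(M)$ and $J(M\sd A)$. A pair that
is cut by $A$ but is not shared contributes to $J(M)$ only. Hence
\[
 J(M)-J(M\sd A)\ge J(A)-2W,
\]
and it suffices to prove that $W\le J(A)/4$.

\emph{Larger pieces.} Let $\{x,y\}$, with $x\in A$, be cut by another piece $D_i$
with $|D_i|\ge|A|$. By \eqref{eq:dist} and \eqref{eq:sep},
\[
 |x-y|\ge\dist(x,\partial D_i)\ge4R|A|^a-|A|\ge R|A|^a.
\]
Since $a(\alpha-d)\ge1$ and $J(A)\ge1$, the total weight of all such pairs is at
most
\begin{equation}\label{eq:large}
 C|A|\big(R|A|^a\big)^{d-\alpha}\le CR^{d-\alpha}J(A).
\end{equation}

\emph{Smaller pieces.} Let $\phi(x)$ be the total weight of the pairs that contain
$x$ and are cut by $A$, so that $\sum_x\phi(x)=2J(A)$. The pairs cut by both $A$
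and $D_i$ have total weight at most $\sum_{x\in D_i}\phi(x)$.

Fix an integer $1\le v<|A|$ and put $r=Rv^a\ge v$. In each piece $D_i$ with
$|D_i|=v$, choose a site $x_i$ at which $\phi$ is largest. By \eqref{eq:dist} and
\eqref{eq:sep}, these sites are at distance at least $3r$ from $\partial A$ and at
least $2r$ from one another. The balls $U_i=\{x:|x-x_i|<r\}$ are therefore
disjoint.

Let $x\in U_i$. By \eqref{eq:dist}, $A$ does not cut $\{x_i,x\}$. So if $A$ cuts
$\{x_i,y\}$, then it also cuts $\{x,y\}$. In that case $|x_i-y|\ge3r$, again by
\eqref{eq:dist}, and so $|x-y|\le2|x_i-y|$. It follows from \eqref{eq:J} that
$\phi(x_i)\le\kappa2^\alpha\phi(x)$. Averaging over $x\in U_i$ and using $a\ge3$,
we find
\begin{equation}\label{eq:small}
 \sum_{i:|D_i|=v}\ \sum_{x\in D_i}\phi(x)
 \le v\sum_{i:|D_i|=v}\phi(x_i)
 \le\frac{Cv}{r^d}\sum_{x\in\Z^d}\phi(x)
 \le\frac{C}{Rv^2}J(A).
\end{equation}

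Summing \eqref{eq:small} over $v$ and adding \eqref{eq:large}, we get
$W\le C(R^{d-\alpha}+R^{-1})J(A)$. We fix $R$ so large that this is at most
$J(A)/4$.
\end{proof}

The other three propositions all rest on the following coarse-graining.

\begin{definition}
Fix $z\in\Z^d$, and let $\LL_\ell\coloneqq z+2^\ell\Z^d$ for $\ell\ge0$. For
$x\in\LL_\ell$, the set $x+\{0,\dots,2^\ell-1\}^d$ is the \emph{$\ell$-cube} with
corner $x$, and the pairs $\{x,x+2^\ell e_i\}$, $1\le i\le d$, are
\emph{$\ell$-edges}. Two $\ell$-edges are \emph{neighbors} if an endpoint of one
is within distance $2^\ell$ of an endpoint of the other. For a finite set $A$, let
\begin{itemize}
 \item $A_\ell$ be the union of the $\ell$-cubes whose corner belongs to $A$;
 \item $m_\ell$ be the number of $\ell$-edges cut by $A$;
 \item $n_\ell$ be the number of connected components that these edges form under
 the neighbor relation.
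\end{itemize}
\end{definition}

Clearly $A_0=A$. If $z\notin A$, then $A_\ell=\emptyset$ for all large $\ell$.
Moreover,
\begin{equation}\label{eq:step}
 A_\ell\sd A_{\ell+1}\text{ is a disjoint union of at most $2^dm_\ell$
 $\ell$-cubes.}
\end{equation}
To see this, consider an $(\ell+1)$-cube that contains no $\ell$-edge cut by $A$.
Its $2^d$ sites in $\LL_\ell$ are all in $A$ or all outside $A$, so $A_\ell$ and
$A_{\ell+1}$ agree on it. There are at most $m_\ell$ other $(\ell+1)$-cubes.

The next lemma is the only place where the upper bound on $\alpha$ is used.

\begin{lemma}\label{lem:sampling}
For every finite nonempty set $A$ there is a site $z\notin A$ for which
\[
 \sum_{\ell\ge0}2^{d\ell/2}\big(m_\ell+(\ell+1)n_\ell\big)\le CJ(A).
\]
\end{lemma}

\begin{proof}[Proof for $\alpha<3d/2$]
For an integer $t\ge1$, let $g_A(t)$ be the number of pairs $\{x,x+te_i\}$, with
$x\in\Z^d$ and $1\le i\le d$, that are cut by $A$. Take such a pair, and take any
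of the at least $t^d$ sites $y$ with $2t\le|x-y|\le3t$. Then $A$ cuts one of
$\{x,y\}$ and $\{x+te_i,y\}$, and both pairs have length in $[t,4t]$. Each pair
arises in this way at most $4d$ times: there are two choices for which of its
endpoints is $y$, and then $2d$ choices for $\{x,x+te_i\}$. By \eqref{eq:J},
\[
 t^dg_A(t)\le4d\,(4t)^\alpha
 \sum_{\substack{x\in A,\ y\notin A\\ t\le|x-y|\le4t}}J_{xy}.
\]
Every length lies in at most three of the intervals $[2^\ell,2^{\ell+2}]$, so
\begin{equation}\label{eq:scales}
 \sum_{\ell\ge0}2^{(d-\alpha)\ell}g_A(2^\ell)\le CJ(A).
\end{equation}

Now fix $L$ with $2^{dL}\ge4|A|$. Choose $z$ uniformly in $\{0,\dots,2^L-1\}^d$,
and write $\Ez$ for the average over $z$. For $\ell\le L$, each site belongs to
$\LL_\ell$ with probability $2^{-d\ell}$. In particular, $A\cap\LL_L=\emptyset$
with probability at least $3/4$. On this event $z\notin A$, and $m_\ell=n_\ell=0$
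for all $\ell\ge L$. By Markov's inequality, it is thus enough to prove that
\begin{equation}\label{eq:average}
 \sum_{\ell<L}2^{d\ell/2}\,\Ez\big[m_\ell+(\ell+1)n_\ell\big]\le CJ(A).
\end{equation}
For $\ell<L$ we have $\Ez m_\ell=2^{-d\ell}g_A(2^\ell)$, so \eqref{eq:scales} gives
\begin{equation}\label{eq:edges}
 \sum_{\ell<L}2^{(2d-\alpha)\ell}\,\Ez m_\ell\le CJ(A).
\end{equation}
So far the argument applies to every $\alpha>d$. If $\alpha<3d/2$, then
$(\ell+2)2^{d\ell/2}\le C2^{(2d-\alpha)\ell}$. Since $n_\ell\le m_\ell$, the bound
\eqref{eq:average} follows from \eqref{eq:edges}.
\end{proof}

In the one remaining case, $d=2$ and $\alpha=3$, we prove \eqref{eq:average} in
Section~\ref{sec:critical}. For the rest of this section, each finite nonempty set
$A$ comes with a fixed site $z=z(A)$ given by Lemma~\ref{lem:sampling}, and
$A_\ell$, $m_\ell$, $n_\ell$ refer to this site.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:cost}}]
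An $\ell$-cube $Q$ has $T(Q)\le C2^{d\ell/2}$. For $d=1$ this holds because
$\partial Q$ has at most four sites and $\theta\le1/2$. For $d=2$ it holds because
$\partial Q$ can be toured in $C2^\ell$ steps of bounded length. Hence
$F(Q)\le C2^{d\ell/2}$.

The set $A$ is the symmetric difference of the sets $A_\ell\sd A_{\ell+1}$,
$\ell\ge0$, only finitely many of which are nonempty. If we replace the piece $A$
by all the cubes in \eqref{eq:step}, we therefore obtain another decomposition of
the same set. By optimality and Lemma~\ref{lem:sampling},
\[
 F(A)\le C\sum_{\ell\ge0}2^{d\ell/2}m_\ell\le b_1J(A).\qedhere
\]
\end{proof}

\subsection{Entropy bound}\label{sec:entropy}

For $A\in\cA$ and $\ell\ge0$, put
\[
 N_\ell(A)\coloneqq m_\ell+(\ell+1)n_\ell+2^{-d\ell}F(A).
\]
By Lemma~\ref{lem:sampling} and the definition of $\cA$, there is a constant $b_3$
such that
\begin{equation}\label{eq:budget}
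 \sum_{\ell\ge0}2^{d\ell/2}N_\ell(A)\le b_3J(A)\qquad\text{for all }A\in\cA.
\end{equation}
The next lemma shows that, up to a constant factor, $N_\ell(A)$ bits suffice to
describe $A$ at scale $\ell$. For an integer $N\ge1$, let
\[
 \cP(\ell,N)\coloneqq
 \{(A_\ell,A_{\ell+1}):\ A\in\cA,\ A_\ell\ne\emptyset,\ N_\ell(A)\le N\}.
\]
If $A_\ell\neq\emptyset$ then $n_\ell\ge1$, so $\cP(\ell,N)$ is empty unless
$N\ge\ell+1$.

\begin{lemma}\label{lem:count}
We have $|\cP(\ell,N)|\le e^{CN}$ for all $\ell\ge0$ and $N\ge\ell+1$.
\end{lemma}

\begin{proof}
A finite subset of $\LL_\ell$ is determined by the $\ell$-edges that it cuts. The
pair $(A_\ell,A_{\ell+1})$ is therefore determined by $z$ modulo $2^{\ell+1}$ and
by the components $\gamma_1,\dots,\gamma_n$ of the set of $\ell$-edges cut by $A$,
where $n=n_\ell$.

In each $\gamma_i$, pick an edge. The segment between its endpoints contains a site
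$x_i\in\partial A$. Consider the path that jumps from $x_0=0$ to a nearest site of
$\partial A$ and then follows a shortest tour of $A$. By \eqref{eq:dist}, its
length is at most $|A|^\theta+T(A)\le F(A)$. Number the components in the order in
which this path first visits the sites $x_i$. The triangle inequality gives
\begin{equation}\label{eq:anchors}
 \sum_{i=1}^n|x_i-x_{i-1}|^\theta\le F(A)\le2^{d\ell}N.
\end{equation}
We now count the possibilities in four steps.
\begin{enumerate}
\item There are $2^{d(\ell+1)}\le2^{dN}$ choices for $z$ modulo $2^{\ell+1}$.

\item The sizes $|\gamma_1|,\dots,|\gamma_n|$ are positive integers with sum
$m_\ell\le N$. There are at most $2^N$ choices for $n$ and these sizes.

\item Given $n$, the number of sequences $x_1,\dots,x_n$ that satisfy
\eqref{eq:anchors} is at most
\[
 \sum_{x_1,\dots,x_n\in\Z^d}e^{N-2^{-d\ell}\sum_i|x_i-x_{i-1}|^\theta}
 =e^N\Big(\sum_{x\in\Z^d}e^{-2^{-d\ell}|x|^\theta}\Big)^n
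 \le e^N\big(C2^{d^2\ell/\theta}\big)^n\le e^{CN}.
\]
Here we used that $\sum_xe^{-s|x|^\theta}\le Cs^{-d/\theta}$ for $0<s\le1$, and
then that $(\ell+1)n\le N$.

\item The segments of at most $2d$ $\ell$-edges pass through $x_i$. In a graph of
maximal degree $q$, at most $q^{2k}$ connected sets of $k$ vertices contain a given
vertex, as one sees by walking around a spanning tree. Each $\ell$-edge has a
bounded number of neighbors. So, given the previous choices, there are at most
$\prod_i\big(2d\,C^{|\gamma_i|}\big)\le e^{CN}$ choices for
$\gamma_1,\dots,\gamma_n$.
\end{enumerate}
The product of these four bounds is at most $e^{CN}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:entropy}}]
If $A\in\cA$ and $J(A)\le N$, then $N_0(A)\le b_3N$ by \eqref{eq:budget}. Hence
$A=A_0$ is the first entry of a pair in $\cP(0,\lceil b_3N\rceil)$, and
Lemma~\ref{lem:count} applies.
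\end{proof}

To control the field we use the Gaussian concentration inequality
\cite[Theorem 5.6]{BLM}. It states that if $X$ is a standard Gaussian vector and
$f$ is $s$-Lipschitz for the Euclidean norm, then $f(X)$ exceeds its mean by more
than $\lambda>0$ with probability at most $e^{-\lambda^2/(2s^2)}$. The following
consequence comes from \cite{DZ}, and we recall its proof.

\begin{lemma}\label{lem:conc}
For distinct finite sets $B,B'\subset\Z^d$ and $\lambda>0$,
\[
 \PP\big(\Delta_B(h)-\Delta_{B'}(h)>\lambda\big)
 \le\exp\Big(-\frac{\lambda^2}{8\eps^2|B\sd B'|}\Big).
\]
\end{lemma}

\begin{proof}
Let $G=\beta^{-1}\log Z^+_{\Lambda;\beta,\eps}$, so that
$\Delta_B(h)-\Delta_{B'}(h)=G(\tau_Bh)-G(\tau_{B'}h)$. Condition on the field
outside $B\sd B'$. Changing the sign of the field on $B\sd B'$ exchanges $\tau_Bh$
and $\tau_{B'}h$, so the difference has conditional mean zero. Each partial
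derivative of $G$ is either zero or $\eps$ times the Gibbs average of a spin. The
difference is therefore a $2\eps|B\sd B'|^{1/2}$-Lipschitz function of the field on
$B\sd B'$, and Gaussian concentration gives the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:field}}]
Let $\mathcal G$ be the event that
\[
 \Delta_B(h)-\Delta_{B'}(h)\le\frac{2^{d\ell/2}N}{4b_3}
 \qquad\text{for all $0\le\ell<N$ and all $(B,B')\in\cP(\ell,N)$.}
\]
For such a pair, \eqref{eq:step} gives $|B\sd B'|\le2^{d(\ell+1)}N$. By
Lemma~\ref{lem:conc}, each of these inequalities fails with probability at most
$e^{-c'N/\eps^2}$, where $c'=2^{-d-7}b_3^{-2}$. By Lemma~\ref{lem:count} and a
union bound,
\[
 \PP(\mathcal G^c)\le\sum_{N\ge1}Ne^{CN}e^{-c'N/\eps^2}\le e^{-c/\eps^2}
\]
for all small enough $\eps$.

It remains to check that $\mathcal G\subset\cE$. Let $A\in\cA$. If
$A_\ell\ne\emptyset$, then $(A_\ell,A_{\ell+1})\in\cP(\ell,N)$ with
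$N=\lceil N_\ell(A)\rceil\le2N_\ell(A)$. Since $\Delta_\emptyset=0$, on
$\mathcal G$ we get from \eqref{eq:budget} that
\[
 \Delta_A(h)=\sum_{\ell:A_\ell\ne\emptyset}
 \big(\Delta_{A_\ell}(h)-\Delta_{A_{\ell+1}}(h)\big)
 \le\frac1{2b_3}\sum_{\ell\ge0}2^{d\ell/2}N_\ell(A)\le\frac12J(A).\qedhere
\]
\end{proof}

\section{Phase Transition for $\alpha=3$}\label{sec:critical}

In this section $d=2$ and $\alpha=3$. Only the deterministic bound
\eqref{eq:average} remains to be proved. Recall that $g_S(t)$ counts the horizontal
and vertical pairs of length $t$ that are cut by $S$. One may think of $g_S(t)/t$
as the perimeter of $S$ seen at scale $t$. The next lemma bounds the number of
boundary components by the loss of perimeter from scale $1$ to the larger scales.

\begin{lemma}\label{lem:components}
Let $S\subset\Z^2$ be finite, and let $n(S)$ be the number of components of the set
of $0$-edges cut by $S$. Then
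\[
 n(S)\le2\sum_{r\ge0}2^{-r}\Big(g_S(1)-\frac{g_S(2^r)}{2^r}\Big),
\]
and every term of the sum is nonnegative.
\end{lemma}

\begin{proof}
Let $\gamma$ be one of the components. The set $S$ cuts an even number of sides of
each unit square, and these sides are neighbors of one another. Hence $\gamma$
contains an even number of sides of each unit square, and so every closed lattice
path makes an even number of steps in $\gamma$. Let $S_\gamma$ be the set of sites
that are reached from far away by a path with an odd number of steps in $\gamma$.
This set is finite, and the $0$-edges that it cuts are exactly those of $\gamma$.

The symmetric difference of all the sets $S_\gamma$ is finite and cuts the same
$0$-edges as $S$, so it equals $S$. Consequently,
\begin{equation}\label{eq:subadd}
 g_S(1)=\sum_\gamma|\gamma|,\qquad g_S(t)\le\sum_\gamma g_{S_\gamma}(t).
\end{equation}

We bound $g_{S_\gamma}(t)$ in two ways. First, each pair that it counts spans an
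edge of $\gamma$, and each edge is spanned by $t$ pairs. Thus
$g_{S_\gamma}(t)\le t|\gamma|$. Second, if $S_\gamma$ meets $u$ rows and $v$
columns, then $|\gamma|\ge2(u+v)$, and so
\[
 g_{S_\gamma}(t)\le4|S_\gamma|\le4uv\le|\gamma|^2/4.
\]
We use the first bound in \eqref{eq:subadd} when $|\gamma|>t$, and the second when
$|\gamma|\le t$. This gives
\[
 g_S(1)-\frac{g_S(t)}t\ge\frac12\sum_{\gamma:|\gamma|\le t}|\gamma|.
\]
Now take $t=2^r$, multiply by $2^{1-r}$ and sum over $r\ge0$. On the right-hand
side, each component contributes $|\gamma|\sum_{r:2^r\ge|\gamma|}2^{-r}\ge1$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:sampling} for $\alpha=3$}]
Let $L$, $z$ and $\Ez$ be as in the first part of the proof. The terms of
\eqref{eq:average} that contain $m_\ell$ are bounded by \eqref{eq:edges}, since
$2d-\alpha=d/2=1$. To treat the others, put $p_\ell\coloneqq2^{-\ell}g_A(2^\ell)$.
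By \eqref{eq:scales},
\begin{equation}\label{eq:perimeters}
 \sum_{\ell\ge0}p_\ell\le CJ(A).
\end{equation}

Fix $\ell<L$ and let $S=\{x\in\Z^2:z+2^\ell x\in A\}$, so that $n(S)=n_\ell$. The
number $g_S(2^r)$ counts the pairs $\{x,x+2^{\ell+r}e_i\}$ with $x\in\LL_\ell$ that
are cut by $A$. Hence
\[
 \Ez\,g_S(2^r)=4^{-\ell}g_A(2^{\ell+r})=2^{r-\ell}p_{\ell+r}
 \qquad\text{for all }r\ge0.
\]
Averaging Lemma~\ref{lem:components} over $z$, we obtain
\begin{equation}\label{eq:loss}
 2^\ell\,\Ez n_\ell\le2\sum_{r\ge0}2^{-r}(p_\ell-p_{\ell+r}).
\end{equation}
The sequence $(p_\ell)$ is nonincreasing, because $g_A(2t)\le2g_A(t)$. It also
satisfies $p_\ell\le4|A|2^{-\ell}$, so we may sum by parts:
\begin{equation}\label{eq:parts}
 \sum_{\ell\ge0}(\ell+1)(p_\ell-p_{\ell+r})
 =\sum_{\ell\ge0}\min\{\ell+1,r\}\,p_\ell\le r\sum_{\ell\ge0}p_\ell.
\end{equation}
Combining \eqref{eq:loss}, \eqref{eq:parts} and \eqref{eq:perimeters}, we conclude
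that
\[
 \sum_{\ell<L}(\ell+1)2^\ell\,\Ez n_\ell
 \le2\sum_{r\ge0}r2^{-r}\sum_{\ell\ge0}p_\ell\le CJ(A).
\]
This proves \eqref{eq:average}, and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:sampling} is false for $d=1$ and $\alpha=3/2$, as it must be in view
of the uniqueness result of \cite{AW}. An interval $A$ of $2^k$ sites has $n_k=1$
for every $z$. The sum in the lemma is then at least $(k+1)2^{k/2}$, whereas $J(A)$
is of order $2^{k/2}$.
\end{remark}

\end{document}
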